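\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathscr{U}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Metr}{Metr}
\DeclareMathOperator{\diag}{diag}

\title{Prescribing pseudo-Riemannian scalar curvature\\ by an intermediate value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of M.~Nardmann, if $M$ is a compact $n$-manifold and $3\le q\le n-3$, then every smooth function on $M$ occurs as a scalar curvature in every connected component of the space of metrics of index $q$. We give a short proof which needs neither nonintegrable distributions nor the explicit form of an elliptic equation. It works whenever $n\ge3$ and $1\le q\le n-1$, and it shows that the solutions are $C^0$-dense. In particular, it proves Nardmann's esc Conjecture on Lorentzian metrics.
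\end{abstract}

\section*{Conventions and notations}

Throughout, $M$ is a compact manifold of dimension $n\ge3$, possibly with boundary. All objects are smooth unless we say otherwise. The \emph{index} of a metric is its number of negative eigenvalues, and $\Metr_q(M)$ is the space of metrics of index $q$ on $M$. Connected components refer to the $C^\infty$-topology. Boundary charts may take values in any half-space of $\R^n$, so that linear changes of coordinates are always allowed. We use the summation convention and the sign $\Delta=\operatorname{div}\operatorname{grad}$.

\section{Introduction}

\subsection*{The problem}

Which functions on $M$ are scalar curvatures? For Riemannian metrics, the answer goes back to J.~L.~Kazdan and F.~W.~Warner \cite{KW} and depends on the topology of $M$. For indefinite metrics, M.~Nardmann \cite{N} proved the following.

\begin{quote}\itshape
Suppose $3\le q\le n-3$ and $s\in C^\infty(M,\R)$. Then $\scal_h=s$ has a solution $h$ in each connected component of $\Metr_q(M)$. Furthermore, given a splitting $TM=V\oplus H$ with $V$ of rank $q$, one can choose $h$ so that a distribution arbitrarily $C^0$-close to $V$ is timelike and a distribution arbitrarily $C^0$-close to $H$ is spacelike.
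\end{quote}

His proof rescales a metric separately along $V$ and $H$, computes the resulting scalar curvature in full, and arrives at an elliptic equation. That equation has sub- and supersolutions when $V$ and $H$ are everywhere twisted, i.e.\ nonintegrable at each point. Such distributions are produced by obstruction theory and Gromov's h-principle; jet transversality offers an alternative (cf.\ \cite{FN}). For $q\in\{1,2\}$ the method needs extra assumptions on $s$ or on the topology. The \emph{esc Conjecture} of \cite{N} says that the statement about connected components nevertheless holds for $q=1$ and $n\ge4$.

\subsection*{The main idea}

We replace the metric $g$ by the unknown $\hat g=\abs{\det g}\,g^{-1}$. In this variable, the second-order part of $\abs{\det g}\scal_g$ is $-\partial_i\partial_j\hat g^{ij}$, which has constant coefficients and does not see the signature. This has two consequences.
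\begin{enumerate}
\item[(i)] Moving $\hat g$ in a positive definite direction gives an elliptic equation. Hence there is an intermediate value theorem: if $\hat g_0-\hat g_1$ is positive definite and $\scal_{g_0}>s>\scal_{g_1}$, then some metric between $g_0$ and $g_1$ has scalar curvature $s$.
\item[(ii)] The effect of a small, rapid oscillation of $\hat g$ is easy to read off. A suitable oscillation in a timelike direction raises the scalar curvature, and one in a spacelike direction lowers it. So $g_0$ and $g_1$ can be found near any indefinite metric.
\end{enumerate}

The strategy of solving an elliptic equation between constant barriers is Nardmann's; cf.\ Remark \ref{compare}. The variable $\hat g$ is familiar from canonical gravity, where it is used for the spatial metric (cf.\ \cite{S}, \cite{FP}). That oscillations of a metric leave an averaged curvature term is also well known in relativity (cf.\ \cite{B}). For Riemannian metrics, the lowering half of (ii) is due to J.~Lohkamp \cite{L95}, \cite{L99}. F.~Aliouane, L.~Rifford and M.~Theilli\`ere \cite{ART} reproved it with a two-scale corrugation, and our Lemma \ref{oscillation} is that corrugation written in the variable $\hat g$. J.~Wan \cite{W} combined it with a conformal correction to obtain Riemannian metrics of exactly constant scalar curvature. In indefinite signature the conformal equation is not elliptic, and (i) takes its place.

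\subsection*{Summary of the results}

\begin{theorem}\label{main}
Let $1\le q\le n-1$ and $s\in C^\infty(M,\R)$. The metrics with scalar curvature $s$ are $C^0$-dense in $\Metr_q(M)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $1\le q\le n-1$ and $s\in C^\infty(M,\R)$.
\begin{enumerate}
\item[\rm(i)] The equation $\scal_h=s$ has a solution in each connected component of $\Metr_q(M)$.
\item[\rm(ii)] If $TM=V\oplus H$ with $V$ of rank $q$, then it has a solution $h\in\Metr_q(M)$ for which $V$ is timelike and $H$ is spacelike.
\end{enumerate}
\end{corollary}

The corollary contains Nardmann's theorem, with no need to perturb $V$ and $H$. It also contains the esc Conjecture, of which I know no earlier proof. The assumption $n\ge3$ cannot be dropped, because of the Gauss/Bonnet theorem for closed Lorentzian surfaces.

\subsection*{Overview}

Section \ref{geometry} contains the two curvature computations we need. Sections \ref{elliptic} and \ref{oscillating} carry out steps (i) and (ii) of the main idea, and Section \ref{solutions} combines them. Beyond calculus, the only tool for Theorem \ref{main} is the classical method of sub- and supersolutions, which \cite{N} uses as well. For completeness, Appendix \ref{background} derives the case we need from textbook facts.

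\section{Scalar curvature in the variable $\hat g$}\label{geometry}

\begin{definition}
Let $\mathscr E=\operatorname{Sym}^2(TM)\otimes(\Lambda^nT^*M)^{\otimes2}$. In a chart, a section of $\mathscr E$ is a symmetric matrix $B=(B^{ij})$, and a coordinate change with Jacobian $J$ replaces it by $(\det J)^{-2}JBJ^\top$. So nondegeneracy and index of $B$ do not depend on the chart. We write $B<B'$ if $B'-B$ is positive definite everywhere.

Every metric $g$ defines a section of $\mathscr E$ with the same index,
\[
\hat g^{ij}:=\abs{\det g}\,g^{ij}.
\]
Put $\rho(B):=\abs{\det B}^{1/(n-1)}$. Then $\rho(\hat g)=\abs{\det g}$. Hence $g\mapsto\hat g$ is a bijection from $\Metr_q(M)$ to the set of nondegenerate sections of $\mathscr E$ of index $q$, with inverse $B\mapsto\rho(B)B^{-1}$. Both maps are $C^0$-continuous.
\end{definition}

In a chart, $\partial B$ denotes the $n$-tuple of matrices $(\partial_1B,\dots,\partial_nB)$.

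\begin{lemma}\label{formula}
There are symmetric bilinear forms $Q_B$ on the space of $n$-tuples of symmetric matrices, depending smoothly on the invertible symmetric matrix $B$, such that every metric $g$ satisfies in every chart
\begin{equation}\label{key}
\rho(\hat g)\scal_g=-\partial_i\partial_j\hat g^{ij}+Q_{\hat g}(\partial\hat g,\partial\hat g).
\end{equation}
\end{lemma}

\begin{proof}
Write $\equiv$ for equality up to a quadratic form in $\partial g$ whose coefficients are universal smooth functions of the matrix $g$. From $\Gamma^l_{ij}=\frac12g^{lm}(\partial_ig_{jm}+\partial_jg_{im}-\partial_mg_{ij})$ we get
\[
\scal_g\equiv g^{ij}\big(\partial_l\Gamma^l_{ij}-\partial_j\Gamma^l_{il}\big)
\equiv\big(g^{il}g^{jm}-g^{ij}g^{lm}\big)\,\partial_i\partial_jg_{lm}.
\]
The rules for differentiating an inverse and a determinant give
\[
\partial_j\hat g^{ij}=-\abs{\det g}\big(g^{il}g^{jm}-g^{ij}g^{lm}\big)\,\partial_jg_{lm}.
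\]
Applying $\partial_i$, we obtain $\partial_i\partial_j\hat g^{ij}\equiv-\abs{\det g}\scal_g$. Since $g$ is a smooth function of $\hat g$, the chain rule turns the remaining quadratic form in $\partial g$ into one in $\partial\hat g$.
\end{proof}

We need only one value of $Q$. It can be read off from the metric of the geometry Sol.

\begin{lemma}\label{sol}
Let $E=\diag(\eps_1,\dots,\eps_n)$ with $\eps_i=\pm1$, let $A=\diag(0,-2\eps_2,2\eps_3,0,\dots,0)$, and let $Z=(A,0,\dots,0)$. Then $Q_E(Z,Z)=-2\eps_1$.
\end{lemma}

\begin{proof}
Consider $g=\diag(\eps_1,\,\eps_2e^{2x^1},\,\eps_3e^{-2x^1},\,\eps_4,\dots,\eps_n)$ on $\R^n$. We have $\abs{\det g}=1$ and $\partial_i\partial_j\hat g^{ij}=0$. At the origin, $\hat g=E$ and $\partial\hat g=Z$. So $Q_E(Z,Z)=\scal_g(0)$ by \eqref{key}. The nonzero Christoffel symbols are
\[
\Gamma^2_{12}=\Gamma^2_{21}=1,\qquad \Gamma^3_{13}=\Gamma^3_{31}=-1,\qquad
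\Gamma^1_{22}=-\eps_1g_{22},\qquad \Gamma^1_{33}=\eps_1g_{33}.
\]
Because $\Gamma^l_{il}=0$, we have $\Ric_{ij}=\partial_l\Gamma^l_{ij}-\Gamma^l_{im}\Gamma^m_{jl}$. This gives $\Ric_{11}=-2$, and all other diagonal entries vanish. Thus $\scal_g=-2\eps_1$.
\end{proof}

\section{The elliptic equation}\label{elliptic}

We use the method of sub- and supersolutions in the following form (cf.\ \cite{CL}, \cite{AC}, or Appendix \ref{background}). No boundary condition is imposed.

\begin{theorem}[constant sub- and supersolutions]\label{subsuper}
Let $k$ be a Riemannian metric on $M$. Let $b\colon T^*M\times[0,1]\to\R$ be smooth, and polynomial of degree $\le2$ on each $T_x^*M\times\{t\}$. If $b(0_x,0)>0>b(0_x,1)$ for all $x\in M$, then
\[
\Delta_ku+b(du,u)=0
\]
has a smooth solution $u\colon M\to(0,1)$.
\end{theorem}

\begin{proposition}[intermediate value theorem]\label{ivt}
Let $s\in C^\infty(M,\R)$, and let $g_0,g_1\in\Metr_q(M)$ satisfy
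\[
\hat g_1<\hat g_0\qquad\text{and}\qquad\scal_{g_1}<s<\scal_{g_0}.
\]
Then there is an $h\in\Metr_q(M)$ with $\hat g_1<\hat h<\hat g_0$ and $\scal_h=s$.
\end{proposition}

\begin{proof}
Let $k$ be the Riemannian metric with $\hat k=\hat g_0-\hat g_1$, and let $u\colon M\to[0,1]$ be smooth. At each point, $\hat g_0-u\hat k=\hat g_1+(1-u)\hat k$ is negative definite on any $q$-dimensional subspace on which $\hat g_0$ is, and positive definite on any $(n-q)$-dimensional subspace on which $\hat g_1$ is. Hence there is a $g_u\in\Metr_q(M)$ with
\[
\hat g_u=\hat g_0-u\hat k.
\]
In a chart, \eqref{key} gives
\[
\abs{\det g_u}\scal_{g_u}=\hat k^{ij}\partial_i\partial_ju+2(\partial_i\hat k^{ij})\partial_ju
+u\,\partial_i\partial_j\hat k^{ij}-\partial_i\partial_j\hat g_0^{ij}+Q_{\hat g_u}(\partial\hat g_u,\partial\hat g_u).
\]
The first term on the right differs from $(\det k)\Delta_ku$ by a term linear in $du$, and $\partial\hat g_u$ is affine in $du$. Therefore
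\begin{equation}\label{pde}
\frac{\abs{\det g_u}}{\det k}\,\big(\scal_{g_u}-s\big)=\Delta_ku+b(du,u),
\end{equation}
where $b$ is a polynomial of degree $\le2$ in $du$ whose coefficients are smooth in $(x,u)$. The left side of \eqref{pde} and $\Delta_ku$ are independent of the chart, for every $u$. So $b$ is a well-defined function on $T^*M\times[0,1]$.

Inserting the constants $u=0$ and $u=1$ into \eqref{pde} shows that $b(0_x,0)>0>b(0_x,1)$. Now take $u$ from Theorem \ref{subsuper} and put $h=g_u$.
\end{proof}

\begin{remark}[relation to Nardmann's equation]\label{compare}
Starting from a Riemannian metric $k=k_V\oplus k_H$, Nardmann considers $h=K^{-2}\big((-f^{-2}k_V)\oplus k_H\big)$ with $K^{2(n-1)}=(1+f^2)f^{-2q}$. In our variable, this reads
\[
\hat h=(\det k)\,(0\oplus k_H^{-1})-u\hat k,\qquad u=\frac{f^2}{1+f^2}.
\]
So his family is a segment of the same kind, but its endpoints are degenerate. His barriers come from the asymptotics at those endpoints, which is where the explicit curvature formula and the twistedness enter. Our endpoints are metrics, and $\hat g_1<\hat g_0$ is a $C^0$-open condition. We may therefore perturb them independently of each other.
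\end{remark}

\section{Rapidly oscillating metrics}\label{oscillating}

Consider a chart with domain $U$ and a constant symmetric matrix $A$ whose first row and column vanish. Let $Z=(A,0,\dots,0)$. For $g\in\Metr_q(M)$ we define
\[
\gamma(g):=\frac{Q_{\hat g}(Z,Z)}{2\rho(\hat g)}\in C^\infty(U,\R).
\]
Note that $\gamma(g)$ involves no derivatives of $g$.

\begin{lemma}\label{oscillation}
Let $g\in\Metr_q(M)$, and let $a\in C^\infty(M,\R)$ have support in $U$. Then there are metrics $g_N\in\Metr_q(M)$ such that, uniformly on $M$ as $N\to\infty$,
\[
g_N\to g\qquad\text{and}\qquad\scal_{g_N}\to\scal_g+a^2\gamma(g).
\]
\end{lemma}

\begin{proof}
Write $B=\hat g$, $\theta=Nx^1$ and $D=\diag(1,0,\dots,0)$. With functions $c_1,c_2$ supported in $\operatorname{supp}a$ and independent of $N$, to be chosen below, put
\[
B_N=B+\frac{a\sin\theta}{N}\,A+\frac{c_1\cos\theta+c_2\cos2\theta}{N^2}\,D
\]
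on $U$, and $B_N=B$ elsewhere. Then $B_N=B+O(1/N)$. So for large $N$ we have $B_N=\hat g_N$ with $g_N\in\Metr_q(M)$, and $g_N\to g$. Since the operator $A^{ij}\partial_i\partial_j$ does not contain $\partial_1$,
\begin{align*}
\partial B_N&=\partial B+a\cos\theta\,Z+O(1/N),\\
-\partial_i\partial_jB_N^{ij}&=-\partial_i\partial_jB^{ij}+c_1\cos\theta+4c_2\cos2\theta+O(1/N).
\end{align*}
We insert this into \eqref{key} and use $2\cos^2\theta=1+\cos2\theta$:
\begin{align*}
\rho(B_N)\scal_{g_N}={}&\rho(B)\scal_g+\tfrac12a^2Q_B(Z,Z)+\big(c_1+2aQ_B(\partial B,Z)\big)\cos\theta\\
&+\big(4c_2+\tfrac12a^2Q_B(Z,Z)\big)\cos2\theta+O(1/N).
\end{align*}
Choose $c_1=-2aQ_B(\partial B,Z)$ and $c_2=-\frac18a^2Q_B(Z,Z)$, and divide by $\rho(B_N)=\rho(B)+O(1/N)$.
\end{proof}

\begin{proposition}\label{barriers}
Let $1\le q\le n-1$, $s\in C^\infty(M,\R)$ and $\sigma\in\{1,-1\}$. Every nonempty $C^0$-open set $\U\subseteq\Metr_q(M)$ contains a metric $h$ with $\sigma\scal_h>\sigma s$.
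\end{proposition}

\begin{proof}
Fix $g\in\U$, and let $p\in M$. Since $g$ is indefinite, there is a chart around $p$ in which $g(p)=\diag(\eps_1,\dots,\eps_n)$ with $\eps_i=\pm1$ and $\eps_1=-\sigma$. With $A$ as in Lemma \ref{sol}, we get $\sigma\gamma(g)=1$ at $p$.

By compactness, there are finitely many such charts, with associated maps $\gamma_1,\dots,\gamma_r$, and compact subsets $K_1,\dots,K_r$ of their domains whose interiors cover $M$, such that $g$ lies in the $C^0$-open set
\[
\U'=\big\{h\in\U\;\big|\;\sigma\gamma_\alpha(h)>\tfrac12\text{ on }K_\alpha\text{ for }\alpha=1,\dots,r\big\}.
\]
Choose functions $a_\alpha$ with support in $K_\alpha$ and without a common zero. After multiplying them by a large constant, we have
\[
\tfrac12\textstyle\sum_\alpha a_\alpha^2>1+\sigma(s-\scal_g).
\]
Put $h_0=g$. For $\alpha=1,\dots,r$ in turn, apply Lemma \ref{oscillation} to $h_{\alpha-1}\in\U'$ and $a_\alpha$ in the $\alpha$th chart. For large $N$, this yields an $h_\alpha\in\U'$ with
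\[
\sigma\scal_{h_\alpha}\ge\sigma\scal_{h_{\alpha-1}}+\tfrac12a_\alpha^2-\tfrac1r .
\]
Adding these inequalities gives $\sigma\scal_{h_r}>\sigma s$.
\end{proof}

\section{Solutions in dimension $\ge3$}\label{solutions}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\U$ be a $C^0$-open neighbourhood of $g$ in $\Metr_q(M)$. Choose a section $P>0$ of $\mathscr E$ so small that every section $B$ with $\hat g-P<B<\hat g+P$ has the form $\hat h$ with $h\in\U$. The sets
\[
\U_0=\{h\in\U\mid\hat g<\hat h<\hat g+P\},\qquad
\U_1=\{h\in\U\mid\hat g-P<\hat h<\hat g\}
\]
are nonempty and $C^0$-open. Proposition \ref{barriers} gives $g_0\in\U_0$ and $g_1\in\U_1$ with $\scal_{g_1}<s<\scal_{g_0}$. Since $\hat g_1<\hat g<\hat g_0$, Proposition \ref{ivt} gives a metric $h$ with $\scal_h=s$ and $\hat g_1<\hat h<\hat g_0$. By the choice of $P$, it lies in $\U$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
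(i) Each element of $\Metr_q(M)$ has a convex $C^0$-neighbourhood in $\Metr_q(M)$. So connected components are $C^0$-open, and Theorem \ref{main} applies.

(ii) The metrics which are negative definite on $V$ and positive definite on $H$ form a $C^0$-open subset of $\Metr_q(M)$. It contains $(-k_V)\oplus k_H$ for any positive definite fibre metrics $k_V$ and $k_H$. Again Theorem \ref{main} applies.
\end{proof}

\begin{remark}[real-analytic version]
As in \cite{N}, the solutions can be chosen real-analytic if $M$ and $s$ are. This takes two more classical facts: analytic tensor fields are $C^2$-dense among smooth ones (a consequence of the embedding theorem \cite{G}), and smooth solutions of analytic second-order elliptic equations are analytic in the interior \cite{H}.

The conditions on $g_0,g_1$ in the proof of Theorem \ref{main} are $C^2$-open, so we can take both metrics analytic. Then \eqref{pde} is an analytic equation, and $h=g_u$ is analytic in the interior. If $\partial M\ne\varnothing$, regard $M$ as a domain in an analytic manifold without boundary and continue $s,g_0,g_1$ analytically to a neighbourhood of $M$. The hypotheses of Proposition \ref{ivt} still hold on a compact domain which contains $M$ in its interior, and we solve the equation there.
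\end{remark}

\appendix
\section{Analytic background}\label{background}

Theorem \ref{subsuper} is known, and the following argument uses standard techniques. It relies on the linear $L^p$ and Schauder theory of the Laplacian (\cite{GT}, Chapters 6 and 9) and on the Leray/Schauder principle \cite{LS}: \emph{Let $\Omega$ be a bounded open subset of a Banach space $X$, and let $T\colon[0,1]\times\overline\Omega\to X$ be continuous with relatively compact image. If $T_0$ is constant with value in $\Omega$ and no $T_\tau$ has a fixed point on $\partial\Omega$, then $T_1$ has a fixed point in $\Omega$.}

\begin{proof}[Proof of Theorem \ref{subsuper}]
We may assume that $M$ is closed. Otherwise, extend $k$ and the coefficients of $b$ to the double of $M$, and replace $b(\xi,t)$ by $\chi\,b(\xi,t)+(1-\chi)(\frac12-t)$. Here $\chi$ is a cutoff function which is $1$ on $M$ and is supported where the extended $b$ satisfies the sign conditions.

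For $\tau\in[0,1]$, put $b_\tau(\xi,t)=\tau b(\xi,t)+(1-\tau)(\frac12-t)$. These functions satisfy the same sign conditions as $b$, and $\abs{b_\tau(\xi,t)}\le C(1+\abs{\xi}^2)$ for some $C>0$. Call $u\colon M\to[0,1]$ a \emph{solution} if it is smooth and $\Delta_ku+b_\tau(du,u)=0$ for some $\tau$. Fix $p>n$.

\smallskip
\emph{First step: solutions take values in $(0,1)$.} At a zero of $u$ we would have $du=0$, $\Delta_ku\ge0$ and $b_\tau(du,u)>0$, which contradicts the equation. The value $1$ is excluded in the same way.

\smallskip
\emph{Second step: there is an $L$ with $\abs{du}<L$ for all solutions.} Suppose that there are solutions $u_j$ with $L_j:=\max\abs{du_j}=\abs{du_j(x_j)}\to\infty$. In normal coordinates at $x_j$, put $v_j(y)=u_j(y/L_j)$. The correspondingly rescaled metrics $k_j$ converge in $C^\infty_{\rm loc}(\R^n)$ to the euclidean metric, and
\[
\abs{dv_j}_{k_j}\le1=\abs{dv_j(0)},\qquad\abs{\Delta_{k_j}v_j}\le C\big(L_j^{-2}+\abs{dv_j}_{k_j}^2\big).
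\]
By the interior $L^p$ estimate, a subsequence converges weakly in $W^{2,p}_{\rm loc}$ and strongly in $C^1_{\rm loc}$ to some $v\colon\R^n\to[0,1]$. It satisfies $\abs{dv(0)}=1$, and $\abs{\Delta v}\le C\abs{dv}^2$ almost everywhere. Hence $w_\pm=e^{\pm Cv}$ are bounded and subharmonic.

Let $S_\pm=\sup w_\pm$. For each $y$, the mean of $w_\pm$ over the ball of radius $R$ about $y$ is at least $w_\pm(y)$, and it differs by $O(1/R)$ from the mean over the ball of radius $R$ about $0$. So the latter mean tends to $S_\pm$ as $R\to\infty$. Averaging the inequality
\[
0\le S_+S_--1=S_+S_--w_+w_-\le S_-(S_+-w_+)+S_+(S_--w_-)
\]
over these balls gives $S_+S_-=1$. This says $\sup v=\inf v$, which contradicts $\abs{dv(0)}=1$.

\smallskip
\emph{Third step: existence.} Let $\Omega=\{u\in C^1(M)\mid0<u<1,\ \abs{du}<L\}$ and
\[
T_\tau(u)=(1-\Delta_k)^{-1}\big(u+b_\tau(du,u)\big).
\]
The operator $(1-\Delta_k)^{-1}\colon L^p\to W^{2,p}$ is bounded, and $W^{2,p}$ embeds compactly into $C^1$. So $T\colon[0,1]\times\overline\Omega\to C^1(M)$ is continuous with relatively compact image. Fixed points of $T_\tau$ lie in $W^{2,p}\subseteq C^{1,1-n/p}$ and are thus smooth by Schauder theory. They are therefore solutions, and lie in $\Omega$ by the first two steps. Finally, $T_0\equiv\frac12\in\Omega$. Hence $T_1$ has a fixed point in $\Omega$, which is the required function.
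\end{proof}

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{99}

\bibitem{ART} {\sc F.~Aliouane, L.~Rifford, and M.~Theilli\`ere}, {\em Almost prescribing scalar curvature by mixed convex integration}, arXiv:2505.08384 (2025).

\bibitem{AC} {\sc H.~Amann and M.~G. Crandall}, {\em On some existence theorems for semi-linear elliptic equations}, Indiana Univ. Math. J., 27 (1978), pp.~779--790.

\bibitem{B} {\sc G.~A. Burnett}, {\em The high-frequency limit in general relativity}, J. Math. Phys., 30 (1989), pp.~90--96.

\bibitem{CL} {\sc Y.~Choquet-Bruhat and J.~Leray}, {\em Sur le probl\`eme de Dirichlet, quasilin\'eaire, d'ordre $2$}, C. R. Acad. Sci. Paris S\'er. A-B, 274 (1972), pp.~A81--A85.

\bibitem{FP} {\sc L.~D. Faddeev and V.~N. Popov}, {\em Covariant quantization of the gravitational field}, Usp. Fiz. Nauk, 111 (1973), pp.~427--450.

\bibitem{FN} {\sc F.~Finster and M.~Nardmann}, {\em Some curvature problems in semi-Riemannian geometry}, arXiv:1010.2311 (2010).

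\bibitem{GT} {\sc D.~Gilbarg and N.~S. Trudinger}, {\em Elliptic partial differential equations of second order}, Springer-Verlag, Berlin, 2001.

\bibitem{G} {\sc H.~Grauert}, {\em On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. (2), 68 (1958), pp.~460--472.

\bibitem{H} {\sc E.~Hopf}, {\em \"Uber den funktionalen, insbesondere den analytischen Charakter der L\"osungen elliptischer Differentialgleichungen zweiter Ordnung}, Math. Z., 34 (1931), pp.~194--233.

\bibitem{KW} {\sc J.~L. Kazdan and F.~W. Warner}, {\em Scalar curvature and conformal deformation of Riemannian structure}, J. Differential Geometry, 10 (1975), pp.~113--134.

\bibitem{LS} {\sc J.~Leray and J.~Schauder}, {\em Topologie et \'equations fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. (3), 51 (1934), pp.~45--78.

\bibitem{L95} {\sc J.~Lohkamp}, {\em Curvature $h$-principles}, Ann. of Math. (2), 142 (1995), pp.~457--498.

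\bibitem{L99} {\sc J.~Lohkamp}, {\em Scalar curvature and hammocks}, Math. Ann., 313 (1999), pp.~385--407.

\bibitem{N} {\sc M.~Nardmann}, {\em Pseudo-Riemannian metrics with prescribed scalar curvature}, PhD thesis, Universit\"at Leipzig, arXiv:math/0409435 (2004).

\bibitem{S} {\sc J.~Schwinger}, {\em Quantized gravitational field}, Phys. Rev., 130 (1963), pp.~1253--1258.

\bibitem{W} {\sc J.~Wan}, {\em Scalar curvature flexibility in the Riemannian Burnett compactness class}, arXiv:2608.08707 (2026).

\end{thebibliography}

\end{document}
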